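\documentclass[onecolumn]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Necessary and sufficient conditions for backtracking-free rotations in Event-Chain Monte Carlo and application to convex bodies and rigid molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Event-Chain Monte Carlo (ECMC), a particle moves until it hits another one, which then takes over. For rigid anisotropic particles, rotations that keep this rule at every collision, without backtracking, have been constructed for hard dimers in the plane. We study which other shapes admit them, in any dimension. Backtracking can be removed exactly when the mean normal speed of the particle surface is the same on both sides of every contact. When it is not, we give the minimum amount of backtracking and a kernel that attains it. We then solve this condition for the main families of shapes. Every smooth convex body with positive curvature admits a backtracking-free scheme that samples all positions and orientations. So do spherocylinders and all convex polygons, for which the schemes are explicit, whereas cubes do not. For rigid molecules with exposed interaction sites the classification is complete: such a scheme exists if and only if the sites lie on an ellipsoid contained in a hyperplane. Dimers are therefore the only such molecules in the plane. In three dimensions, every bent triatomic molecule, including rigid three-site water, is sampled by an explicit Gaussian flow.
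\end{abstract}

\maketitle

\section{Introduction}

Hard disks were the first system sampled by the Metropolis algorithm \cite{Metropolis}, and hard particles have remained a proving ground for Markov-chain Monte Carlo. A local reversible chain displaces one particle at a time by a small random amount, so that dense systems relax diffusively. Event-Chain Monte Carlo (ECMC) \cite{Bernard,Michel14} replaces these displacements by a persistent motion. One active particle moves until it collides, and the activity is then handed to the particle that was hit. For translations this hand-over is always possible, because a translation that closes a contact when applied to one partner opens it at the same rate when applied to the other. If the hand-over fails, the active particle must itself move away from the contact, that is, it \emph{backtracks}.

Anisotropic particles also have to be rotated. Most ECMC work goes around this difficulty. Needles, dipoles and water molecules are made flexible, so that translations of their constituents suffice \cite{Harland,Faulkner,Hollmer}. Rigid polyhedra are translated by event chains but rotated by Metropolis steps \cite{Klement}. Curved trajectories were tried for disks in Ref.~\cite{Weigel}. The work closest to ours is that of Guyon, Guillin and Michel \cite{GGM}. Treating ECMC as a piecewise deterministic Markov process (PDMP) \cite{Davis,Monemvassitis}, they derived the conditions for invariance under a general flow and singled out the \emph{uniform-ideal} flows, which need no event in the absence of a potential. For planar hard dimers they found a distribution of rotations about points of the bisector for which no collision backtracks, and they measured a speed-up of up to about 3 over the hybrid ECMC/Metropolis scheme. They left other shapes as a prospect. Backtracking has since been removed in lattice gauge theory through a symmetry of the action, with a further gain reported \cite{Blossier}. To our knowledge, the planar dimer is still the only rigid anisotropic particle for which backtracking-free rotations are known, and no shape has been shown to exclude them.

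In this work, we reduce the question to a linear condition on the law of the rigid-body velocity, and we solve that condition. The resulting schemes need no symmetry of the particle. They exist for every smooth convex body with positive curvature in any dimension, for spherocylinders and for all convex polygons. The condition also yields impossibility results, which hold for any flow that moves one particle at a time without knowledge of its neighbors. Cubes cannot be rotated without backtracking. A molecule with exposed sites can reach all orientations if and only if its sites lie on an ellipsoid contained in a hyperplane. All results are analytical, and we make no claim about running times.

Section~\ref{sec:systems} introduces rigid-particle systems. Section~\ref{sec:ecmc} defines ECMC with screw flows and derives the necessary and sufficient condition together with the optimal kernel. We apply it to convex bodies in Section~\ref{sec:convex} and to molecules in Section~\ref{sec:mol}. Invariance and ergodicity are proved in Appendix~\ref{app:proof}.

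\section{Rigid-particle systems}
\label{sec:systems}

We consider $N$ copies of a compact shape $K\subset\R^d$, $d\geq2$, in a periodic box of side $L>2\,\mathrm{diam}\,K$. Particle $i$ has a pose $g_i=(x_i,R_i)$, with $R_i\in SO(d)$, and occupies $x_i+R_iK$. The target $\pi$ is the uniform measure (Lebesgue in $x_i$, Haar in $R_i$) on the open set $\Omega$ of configurations in which the particles are disjoint.

\head{Twists.} The velocity of a rigid body, written in its own frame, is a \emph{twist} $\xi=(u,A)$, with $u\in\R^d$ and $A$ a skew-symmetric matrix. The body point $p$ has velocity $v(p)=u+Ap$. Since $\langle n,An\rangle=0$,
\begin{equation}
\langle n,v(p+tn)\rangle=\langle n,v(p)\rangle\qquad\text{for all }t\in\R .
\label{eq:slide}
\end{equation}
We identify a skew-symmetric matrix with the vector of its entries above the diagonal. Twists then form the Euclidean space $\R^D$, $D=d(d+1)/2$, and
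\begin{equation}
\langle n,v(p)\rangle=\langle n,u\rangle+\langle\tau,A\rangle,\qquad \tau=np^{T}-pn^{T}.
\label{eq:lever}
\end{equation}
For a unit vector $n$, the lever arm $\tau$ satisfies $|\tau|\leq|p|$.

\head{Contacts.} A configuration of $\partial\Omega$ is a \emph{regular contact} if a single pair $(i,j)$ touches, at a single point with a single common normal, and the gap $\gamma$ between the two particles is locally $C^1$. Let $(p,n)$ be the contact point and the outer unit normal in the frame of $i$, and $(p',n')$ those in the frame of $j$. We say that these two \emph{contact elements meet}. Moving $i$ closes the gap at the rate $\langle n,v(p)\rangle$, and moving $j$ closes it at the rate $\langle n',v(p')\rangle$.

We assume that $\partial\Omega$ has finite area and that almost all its points are regular contacts. This holds for all shapes considered below, namely smooth convex bodies with positive curvature, spherocylinders, polygons, cubes and finite unions of balls. For them, $\partial\Omega$ is smooth or semialgebraic by pieces, and an irregular contact requires one more independent equation, such as a second contact or the alignment of two edges.

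\section{Event-Chain Monte Carlo with screw flow}
\label{sec:ecmc}

\subsection{PDMP characterization}

\head{Transport.} The lifting variable is $(i,\xi)$. The label $i$ is uniform and the twist $\xi$ follows a law $\mu$ with finite first moment. We write $\hat\pi$ for the product of these laws with $\pi$. Between collisions, the active particle performs the screw motion
\begin{equation}
R_i(t)=R_ie^{tA},\qquad x_i(t)=x_i+R_i\int_0^te^{sA}u\,\d s .
\label{eq:flow}
\end{equation}
This flow preserves volume and keeps $\xi$ fixed. It is thus uniform-ideal in the sense of Ref.~\cite{GGM}, and no event is needed in the bulk. At a collision, a boundary kernel $Q_b$ updates $(i,\xi)$. The collision backtracks if the label is unchanged.

\head{Refreshment.} At a constant rate $\lambda_r$, the lifting variable is drawn anew. We call $\mu$ \emph{complete} if its support generates, through linear combinations and commutators, the whole Lie algebra of twists. At the other extreme, if $Ae=0$ almost surely for some fixed $e\neq0$, then the direction $R_ie$ of each particle never changes.

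\head{General single-particle schemes.} Our necessary condition covers a wider class. In a \emph{single-particle scheme}, the lifting variable is $(i,y)$, where $y$ is arbitrary and, at equilibrium, independent of the label and the configuration. The active particle moves with a twist $\xi(g_i,y)$. The variable $y$ may evolve along the flight and be resampled at bulk events in any way. We write $\mu_g$ for the law of $\xi(g,y)$ and call its average over uniform $g$ the \emph{mean twist law}, again assumed to have a finite first moment. All schemes for hard particles implemented in Ref.~\cite{GGM} with flows alone are of this type.

\subsection{Necessary and sufficient symmetry for the absence of backtracking}

\head{Invariance.} At a regular contact, the arriving ($+$) and departing ($-$) probability fluxes are, up to a common factor,
\begin{equation}
F^\pm(i,\d\xi)=\langle n,v(p)\rangle_\pm\,\mu(\d\xi),\qquad
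F^\pm(j,\d\xi)=\langle n',v(p')\rangle_\pm\,\mu(\d\xi).
\label{eq:flux}
\end{equation}
Ref.~\cite{GGM} shows that, for any flow, invariance requires the boundary kernel to carry the arriving flux onto the departing one at almost every contact,
\begin{equation}
F^+Q_b=F^- .
\label{eq:balance}
\end{equation}
We define the \emph{mean normal speed}
\begin{equation}
M(p,n)=\E\,|\langle n,v(p)\rangle| ,\qquad p,n\in\R^d,
\label{eq:M}
\end{equation}
and abbreviate $M=M(p,n)$ and $M'=M(p',n')$ at a contact. We call $\mu$ \emph{balanced} if $M=M'$ whenever two contact elements meet.

\head{Theorem 1.} {\it
(i) For any law $\mu$ and any kernel obeying \eqref{eq:balance}, the flux of backtracking collisions at a contact is at least $\frac12|M-M'|$.

(ii) If $\mu$ is centered, there is an explicit kernel that obeys \eqref{eq:balance} and attains this bound at every contact. The resulting process is well defined and leaves $\hat\pi$ invariant. If $\mu$ is also complete and $\lambda_r>0$, it is ergodic on each connected component of $\Omega$.

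(iii) If a single-particle scheme samples $\pi$ for $N=2$ without backtracking, its mean twist law is balanced.}

\medskip
Multiplying $\xi$ by a random sign centers $\mu$ and changes neither \eqref{eq:M} nor completeness. A shape can therefore be rotated without backtracking, for all $N$ and $L$, if and only if it has a balanced law with $A\not\equiv0$.

\head{Necessary symmetry.} Let $J_\pm$ and $J'_\pm$ be the total masses of $F^\pm(i,\cdot)$ and $F^\pm(j,\cdot)$. Then $M=J_++J_-$ and $M'=J'_++J'_-$. Taking total masses in \eqref{eq:balance} gives $J_+-J'_-=J_--J'_+$, and each side thus equals $\frac12(M-M')$. Of the flux $J_+$ arriving with label $i$, at most $J'_-$ can depart with label $j$, and likewise with the labels exchanged. The backtracking flux is hence at least
\[
(J_+-J'_-)_++(J'_+-J_-)_+=\tfrac12|M-M'| ,
\]
which proves (i).

For a general single-particle scheme, the same count applies with $\mu_{g_i}$ and $\mu_{g_j}$ in \eqref{eq:flux}. Without backtracking, it gives $M_{g_i}(p,n)=M_{g_j}(p',n')$ at almost every contact. For $N=2$, a contact is specified by $g_i$ and by the relative pose, and the latter fixes both contact elements. At fixed relative pose, $g_j$ is uniform when $g_i$ is. Averaging over $g_i$ gives $M=M'$ for the mean twist law, at almost every regular contact and then at all of them by continuity. This proves (iii).

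\head{Sufficient symmetry.} For centered $\mu$, we have $J_\pm=M/2$ and $J'_\pm=M'/2$. When $i$ hits $j$, let the kernel proceed in two steps.
\begin{enumerate}
\item Make $j$ active with probability $\min(1,M'/M)$. Otherwise keep $i$ active.
\item Draw the twist of the active particle from its departing flux \eqref{eq:flux}, normalized.
\end{enumerate}
The second step is the direct kernel of Refs.~\cite{Forward,GGM}. The mass departing with label $j$ is $\frac12\min(M,M')+\frac12(M'-M)_+=M'/2$, and similarly for $i$. So \eqref{eq:balance} holds, and the backtracking flux is $\frac12|M-M'|$. The rest of (ii) is proved in Appendix~\ref{app:proof}.

This already gives an exact scheme for any shape. If $K$ lies in the ball of radius $r$ about the origin and $(u,\ell A)$ is a standard Gaussian vector of $\R^D$, then $M^2=\frac2\pi(1+|\tau|^2/\ell^2)$ by \eqref{eq:lever}. Each collision then backtracks with probability at most $r^2/(2\ell^2)$. The question studied below is whether this probability can be zero at finite $\ell$, with a better choice of $\mu$.

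\head{Sign rule.} Our impossibility results rest on the following observation. Let $q=\sum_a\lambda_ap_a$, with $\lambda_a>0$ and $\sum_a\lambda_a=1$. Since $v$ is affine, the equality case of the triangle inequality gives
\begin{equation}
M(q,n)=M(p_a,n)\ \text{for all }a\quad\Longrightarrow\quad
\text{a.s., the numbers }\langle n,v(p_a)\rangle\text{ do not take both signs.}
\label{eq:sign}
\end{equation}
Zero values are allowed. The conclusion is a closed condition on $n$. If the hypothesis holds for a family of vectors $n$, then, by passing to a countable dense subfamily, the conclusion holds almost surely for all of them at once.

\head{Further generalizations.} If each species of a mixture has a law for which $M$ is a positive constant on its contact elements, rescaling the speeds makes these constants equal. The mixture is then sampled without backtracking.

Soft potentials $U(y_a-y_b)$, between a site $p_a$ of $i$ and a site $p_b$ of $j$ located at $y_a$ and $y_b$, are usually factorized pair by pair. Such a factor triggers events at the rate $\langle R_i^T\nabla U,v(p_a)\rangle_+$ when $i$ is active and $\langle-R_j^T\nabla U,v(p_b)\rangle_+$ when $j$ is. The factorwise invariance condition of Ref.~\cite{GGM} is then \eqref{eq:flux}--\eqref{eq:balance}, with $p=p_a$, $p'=p_b$, $n=R_i^T\nabla U$ and $n'=-R_j^T\nabla U$. The bound and the kernel above apply unchanged. For soft potentials we rely on that condition, since Appendix~\ref{app:proof} only treats hard particles.

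\section{ECMC with rotational flow for convex bodies}
\label{sec:convex}

For convex $K$, a law is balanced as soon as $M(p,n)$ is constant over all boundary points $p$ and outer unit normals $n$ at $p$.

\subsection{Smooth convex bodies}

Let $K$ have a $C^\infty$ boundary with positive curvature. Ellipsoids are an example, but no symmetry is assumed. Each unit vector $n$ is the outer normal at a single point $p(n)$, and the lever arm $\tau(n)=np(n)^T-p(n)n^T$ is a smooth function on $\Sph^{d-1}$.

\head{Theorem 2.} {\it There is a constant $C_d$ such that, for every such $K$ and every $\ell>C_d\|\tau\|_{C^{D+1}}$, there is an even continuous function $\rho$ on $\Sph^{D-1}$, with $\frac12\leq\rho\leq\frac32$, with the following property. If $(u,\ell A)$ is drawn on $\Sph^{D-1}$ with density proportional to $\rho$, then the law of $(u,A)$ is centered, balanced and complete.}

\medskip
The angular speed is thus of order $1/\ell$ at unit translation speed, independently of $N$ and of the density.

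\head{Cosine transform.} Let $\sigma$ be the uniform measure on $\Sph^{D-1}$, and set
\[
\mathcal C\rho(z)=\int|\langle z,\zeta\rangle|\,\rho(\zeta)\,\sigma(\d\zeta),\qquad z\in\R^D,
\]
with $\sigma$ normalized so that $\mathcal C1(z)=|z|$. It is classical that $\mathcal C$ multiplies spherical harmonics of even degree $l$ by a nonzero number whose modulus is of exact order $(1+l)^{-(D+2)/2}$ \cite{Groemer,Schneider}. A harmonic $f_l$ of degree $l$ also satisfies $\|f_l\|_\infty\leq C(1+l)^{(D-2)/2}\|f_l\|_2$. Hence every smooth even function $f=\sum_lf_l$ on the sphere has a continuous even preimage, with
\begin{equation}
\|\mathcal C^{-1}f\|_\infty\leq C\sum_l(1+l)^D\|f_l\|_2\leq C'\|f\|_{C^{D+1}} ,
\label{eq:inverse}
\end{equation}
by the Cauchy--Schwarz inequality. This is the standard reason why smooth symmetric bodies close to a ball are zonoids \cite{Schneider}. What remains is to find a function close to the Euclidean norm that is constant on the contact elements of $K$.

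\head{Construction.} Extend $\tau$ to $\R^d\setminus\{0\}$ as a positively homogeneous function of degree one, and put
\[
t_1(n)=\tau(n)/\ell,\qquad t_2(n)=-\tau(-n)/\ell .
\]
These are the lever arms on the two opposite sides of the body, and $t_1(-n)=-t_2(n)$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $z=(n,t)\in\R^d\times\R^{D-d}$, define
\begin{equation}
G(n,t)^2=|n|^2+|t|^2+\chi\big(|t|/|n|\big)\,\big[\langle t_1(n),t_2(n)\rangle-\langle t,t_1(n)+t_2(n)\rangle\big],
\label{eq:G}
\end{equation}
where the last term is zero for $n=0$. The right-hand side is homogeneous of degree two and unchanged under $z\mapsto-z$.

On the unit sphere, the last term of \eqref{eq:G} is supported where $|n|\geq1/\sqrt5$, and is therefore smooth. If $C_d$ is large enough, the positive root $G$ is smooth on the sphere and
\[
\|G-1\|_{C^{D+1}}\leq C''\|\tau\|_{C^{D+1}}/\ell ,
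\]
where $C''$ depends only on $d$. Increasing $C_d$ if needed, \eqref{eq:inverse} shows that $\rho=\mathcal C^{-1}G=1+\mathcal C^{-1}(G-1)$ lies between $\frac12$ and $\frac32$.

For $|t|\leq|n|$, Eq.~\eqref{eq:G} reads
\[
G(n,t)^2=|n|^2+\langle t-t_1(n),\,t-t_2(n)\rangle .
\]
As $|t_1(n)|\leq|n|$, this gives $G(n,t_1(n))=1$ for every unit vector $n$. With $\zeta=(u,\ell A)$, Eq.~\eqref{eq:lever} becomes $\langle n,v(p(n))\rangle=\langle(n,t_1(n)),\zeta\rangle$, so that
\[
M(p(n),n)=\frac{\mathcal C\rho(n,t_1(n))}{\int\rho\,\d\sigma}=\frac{1}{\int\rho\,\d\sigma}.
\]
The law is balanced. It is centered because $\rho$ is even, and complete because $\rho>0$. This proves Theorem~2.

\head{Implementation.} The density $\rho$ is computed once per shape. The departing flux is sampled by proposing from the direct kernel of the uniform law on $\Sph^{D-1}$ and accepting with probability $2\rho/3\geq1/3$. Truncating the harmonic expansion of $\rho$ at a large degree $l$ introduces no bias. The corresponding $M$ is given by the truncated expansion of $G$, so the kernel of Theorem~1 remains exact, and its backtracking probability decays faster than any power of $l$.

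For centrally symmetric planar bodies, such as ellipses, there is a closed form valid for any $\ell$. Write $n=(\cos\varphi,\sin\varphi)$. A standard Gaussian $(u,\ell A)$ has the $\pi$-periodic mean normal speed $M_1(\varphi)=[\frac2\pi(1+\tau^2/\ell^2)]^{1/2}$. Add to this law the unit translations in the direction $\psi\in[0,2\pi)$ with the weight
\[
\tfrac14\,(c-M_1-M_1'')(\psi+\pi/2)\,\d\psi,\qquad c\geq\max(M_1+M_1'').
\]
Since $(\partial^2+1)|\cos|=2\delta_{\pi/2}+2\delta_{-\pi/2}$, their contribution $M_2$ solves $M_2''+M_2=c-M_1-M_1''$. The only $\pi$-periodic solution is $M_2=c-M_1$, so the normalized sum is balanced.

\subsection{Convex bodies with flat parts}

Along a flat part of the boundary, the sign rule \eqref{eq:sign} restricts the possible twists, and the outcome depends on the shape.

\head{Theorem 3.} {\it Spherocylinders in any dimension and all convex polygons in the plane have centered, balanced and complete laws. For the cube in three dimensions, every balanced law has $A=0$ almost surely.}

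\head{Spherocylinders.} Let $K$ be a tubular neighborhood of the segment $[-h\delta,h\delta]$, with $|\delta|=1$. Draw independently a standard normal $\alpha$, a uniform unit vector $e\perp\delta$, and two variables $r_\pm$, each distributed as the norm of a standard Gaussian vector of $\R^{d-1}$. Set
\begin{equation}
u=\alpha\delta+\frac{r_++r_-}{2}\,e,\qquad A=\frac{r_+-r_-}{2h}\,(e\delta^T-\delta e^T).
\label{eq:sphero}
\end{equation}
Each end velocity $v(\pm h\delta)=\alpha\delta+r_\pm e$ is a standard Gaussian vector of $\R^d$. By \eqref{eq:slide}, $M=\sqrt{2/\pi}$ on both caps. On the cylindrical part $n\perp\delta$, and the normal velocity is $(\lambda r_++(1-\lambda)r_-)\langle n,e\rangle$ for some $\lambda\in[0,1]$. The first factor is nonnegative and its mean does not depend on $\lambda$, so $M=\sqrt{2/\pi}$ there too. The support spans all translations and all rotations that tilt $\delta$, which generate the remaining ones. The law is therefore complete.

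The departing flux is easy to sample. Choose the $+$ end with probability $\lambda$, where $\lambda=1$ or $0$ on the caps. Draw the velocity of the chosen end from the Gaussian law weighted by $\langle n,\cdot\rangle_-$, and draw the other variable $r_\mp$ independently.

\head{Polygons.} Choose a closed arc $I$ of unit vectors such that $I\cup(-I)$ contains no edge normal. All normals in $I$ belong to one vertex $p_+$, and all normals in $-I$ to one vertex $p_-$. Let $\delta$ be the unit vector along $p_+-p_-$ and $\delta^\perp$ a unit vector orthogonal to it. Pick $n_0$ in the interior of $I$ and not parallel to $\delta$, and define $y_0$ by $e_0=\delta+y_0\delta^\perp\perp n_0$. Draw $y_\pm$ independently and uniformly in $[y_0-\epsilon,y_0+\epsilon]$, and take the twist with
\[
v(p_\pm)=\delta+y_\pm\delta^\perp .
\]
We claim that $M(p,n)=M(p_+,n)$ on all contact elements when $\epsilon$ is small. For $n\in\pm I$ the contact point is $p_\pm$, and $v(p_+)$ and $v(p_-)$ have the same law. For any other unit vector $n$, $|\langle n,e_0\rangle|$ is bounded below, while $v=e_0+O(\epsilon)$ on $K$. So $\langle n,v(p)\rangle$ has a fixed sign, and $M(p,n)=|\langle n,\E v(p)\rangle|=|\langle n,e_0\rangle|$ for every $p\in K$. This proves the claim.

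Now multiply the twist by a random sign. We have $M(p_+,n)=\int_0^{2\pi}|\cos(\varphi-\psi)|\,w(\psi)\,\d\psi$, where $w$ is the density of the direction of $v(p_+)$ weighted by its norm. This density is bounded. Adding unit translations with the weight $(\sup w-w(\psi))\,\d\psi$ makes $M$ constant. The normalized law is centered, and its support spans all twists.

\head{Cubes.} Let $K=[-1,1]^3$, write $v(p)=u+\omega\times p$, and suppose that $\mu$ is balanced. Vertex elements meet all face elements, and edge elements meet one another. By continuity, $M$ equals one constant $c$ on all boundary points and outer unit normals.

We first show that, almost surely,
\begin{equation}
u_k\omega_k=0\qquad\text{for }k=1,2,3.
\label{eq:cube}
\end{equation}
Fix a twist that obeys the conclusion of \eqref{eq:sign} on all faces and edges, as almost every twist does. On the faces, this gives $|u_1|\geq|\omega_2|+|\omega_3|$ and its cyclic permutations. The sign conditions and \eqref{eq:cube} are preserved by reflections in the coordinate planes, so we may assume that all $u_k\geq0$.

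For $\eta=\pm1$, consider the edge $\{(\eta,-\eta,t):|t|\leq1\}$, whose normals are $n=\eta(\cos\theta,-\sin\theta,0)$ with $0\leq\theta\leq\pi/2$. Along it,
\[
(v_1,v_2)=(u_1+\eta\omega_3,\;u_2+\eta\omega_3)+t\,(\omega_2,-\omega_1).
\]
Both components are nonnegative at $t=0$, so one of these normals satisfies $\langle n,v\rangle=0$ at the midpoint. By the sign rule, $\langle n,v\rangle$ then vanishes on the whole edge. The two planar vectors on the right-hand side are thus orthogonal to $n$, hence parallel:
\[
(u_1+\eta\omega_3)\,\omega_1+(u_2+\eta\omega_3)\,\omega_2=0 .
\]
Summing over $\eta$ gives $u_1\omega_1+u_2\omega_2=0$. Together with its cyclic permutations, this implies \eqref{eq:cube}.

Next, take the vertices $p^\pm=\pm(1,1,0)+(0,0,1)$ and, for $\epsilon>0$, their outer normals $n^\pm=(\pm\epsilon,0,1)$. Then $\langle n^+,v(p^+)\rangle+\langle n^-,v(p^-)\rangle=2(u_3-\epsilon\omega_3)$. The center of the top face gives $\E|u_3|=c$. The triangle inequality and \eqref{eq:cube} yield
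\[
c\sqrt{1+\epsilon^2}\;\geq\;\E|u_3-\epsilon\omega_3|\;=\;c+\epsilon\,\E|\omega_3| .
\]
Letting $\epsilon\to0$ gives $\omega_3=0$ almost surely, and likewise $\omega_1=\omega_2=0$. This completes the proof of Theorem~3.

\section{ECMC with rotational flow for rigid molecules}
\label{sec:mol}

We now consider molecules with distinct sites $p_1,\dots,p_m$, $m\geq2$, and the condition that, for some constant $c$,
\begin{equation}
\E\,|\langle n,v(p_a)\rangle|=c\,|n|\qquad\text{for all }n\in\R^d\text{ and all }a .
\label{eq:sites}
\end{equation}
By \eqref{eq:slide}, this condition is sufficient for balance when $K$ is a union of balls centered at the sites, whatever their radii and overlaps. It is also necessary in the following two cases, in which we call the sites \emph{exposed}.

\head{Soft molecules.} Suppose that all pairs of sites interact and are factorized separately. The two molecules can be rotated independently about the interacting sites, so all pairs of directions $(n,n')$ occur. Balance is then exactly \eqref{eq:sites}.

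\head{Hard molecules.} Call a contact element \emph{outer} if its tangent plane supports $K$ and touches it at that point only. Any two outer elements meet, so a balanced law gives them a common value $c$. Condition \eqref{eq:sites} follows by continuity if, on each ball and for a dense set of $n$, the element with normal $n$ or $-n$ meets an outer element.

The triangle of three tangent unit disks is an example. Put one disk at the origin and the other two at the polar angles $\pm150^\circ$. For $n_1>0$, place a disk of a second triangle at $2n$, with the symmetry axis of that triangle along $n$ and its other disks pointing away. The disk at $2n$ is more than $60^\circ$ away from the two neighbors of the origin. The other two disks are at the distance $4\cos15^\circ$ from the origin and more than $45^\circ$ away from these neighbors. There is thus no overlap and no second contact.

\medskip
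Below, an ellipsoid is the surface, not the solid. An ellipsoid contained in a line is a pair of points.

\head{Theorem 4.} {\it Condition \eqref{eq:sites} has a complete solution if and only if the sites lie on an ellipsoid contained in a hyperplane. In that case it has a centered Gaussian one. Otherwise, for every solution there is a vector $e\neq0$, parallel to the affine hull of the sites, such that $Ae=0$ almost surely. If the sites are not contained in a hyperplane, then $A=0$ almost surely.}

\medskip
In the plane, the dimer of Ref.~\cite{GGM} is therefore the only molecule with exposed sites that can rotate at all. In three dimensions, the sites must lie on a planar ellipse. This includes dimers, regular rings and all bent triatomic molecules. It excludes linear triatomic molecules, nonplanar molecules such as methane, and planar molecules with a site inside the convex hull of the others.

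Let $V$ be the linear space parallel to the affine hull of the sites, let $k=\dim V$, and let $P$ be the orthogonal projection on $V$.

\subsection{Necessary symmetries}

Assume \eqref{eq:sites}.

\head{Isotropy.} If two integrable random vectors $X$ and $Y$ satisfy $\E|\langle n,X\rangle|=\E|\langle n,Y\rangle|$ for all $n$, then $\E\Phi(X)=\E\Phi(Y)$ for every measurable $\Phi\geq0$ that is even and homogeneous of degree one \cite[Theorem 2]{Molchanov}. Comparing $v(p_a)$ with a uniform vector on a sphere, we obtain
\begin{equation}
\E\,\Phi(v(p_a))=c'\int_{\Sph^{d-1}}\Phi ,
\label{eq:iso}
\end{equation}
with $c'$ independent of $a$ and $\Phi$. In particular, for any fixed hyperplane through the origin, $v(p_a)$ is almost surely either zero or outside that hyperplane.

\head{No rotation within the hull.} We show that $PAP=0$ almost surely. This is automatic for $k=1$. For $k\geq2$, choose $k+1$ affinely independent sites. Until the end of this step, the indices $a,b$ run over these sites.

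Fix $a$, take $q$ in the relative interior of the facet opposite to $p_a$, and put $n=q-p_a$. By \eqref{eq:slide},
\[
M(q,n)=M(p_a,n)=c|n|=M(p_b,n)\qquad\text{for all }b .
\]
By the sign rule, almost surely and for all such $q$, the numbers $\langle n,v(p_b)\rangle$ with $b\neq a$ do not take both signs. Their average with the positive barycentric weights of $q$ is $\langle n,v(q)\rangle=\langle n,v(p_a)\rangle$. If this average vanishes, they all vanish, and then $\langle n,A(p_b-p_a)\rangle=0$ for all $b$. Hence
\begin{equation}
\langle n,v(p_a)\rangle=0\quad\Longrightarrow\quad PAn=0 .
\label{eq:kernel}
\end{equation}

Now set $\Delta_{ab}=\langle p_b-p_a,v(p_a)\rangle$. By \eqref{eq:slide}, $\Delta_{ab}=-\Delta_{ba}$. By isotropy, almost surely and for each $a$, either $v(p_a)=0$ or $\Delta_{ab}\neq0$ for all $b\neq a$. There are two cases.

If $v(p_a)=0$ for some $a$, then $\Delta_{ba}=0$ for all $b$. So every $v(p_b)$ is zero, and $A$ vanishes on $V$.

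Otherwise, all off-diagonal entries of $\Delta$ are nonzero. The off-diagonal entries cannot have a constant sign in every row, since two of the $k+1\geq3$ rows would share a sign, contradicting antisymmetry. So some row $a$ takes both signs. The affine function $q\mapsto\langle q-p_a,v(p_a)\rangle$ then vanishes on a $(k-2)$-dimensional section of the open facet opposite to $p_a$. The corresponding vectors $n=q-p_a$ span a subspace of $V$ of dimension $k-1$. By \eqref{eq:kernel}, $PAP$ has rank at most one. A skew-symmetric matrix has even rank, so $PAP=0$.

For $k=d$, this proves that $A=0$.

\head{The ellipsoid.} Let now $k<d$. By the previous step, on the affine hull of the sites,
\[
v(p)=u_V+z(p).
\]
Here $u_V\in V$ does not depend on $p$, and $z(p)\in V^\perp$ is affine in $p$, with linear part $A|_V$. On the event $u_V=0$, isotropy forces $z(p_a)=0$ for all $a$, hence $A|_V=0$ almost surely.

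For $k\geq2$, take $\Phi(v)=|v-Pv|^2/|Pv|$, set to zero where $Pv=0$. This function is integrable on the sphere because $k\geq2$. By \eqref{eq:iso}, the function
\[
f(p)=\E\big[\,|z(p)|^2/|u_V|\,;\,u_V\neq0\,\big]
\]
takes the same finite value at all sites. Each $z(p)$ is a fixed affine combination of the $z(p_a)$. So $f$ is finite on the whole hull, where it is a polynomial of degree at most two with quadratic part
\[
e\mapsto\E\big[\,|Ae|^2/|u_V|\,;\,u_V\neq0\,\big].
\]
If this form is positive definite on $V$, the level set of $f$ through the sites is an ellipsoid in their hull. It extends to an ellipsoid in any hyperplane containing the hull. If the form is not positive definite, then $Ae=0$ almost surely for some nonzero $e\in V$.

For $k=1$, take instead $\Phi(v)=|v-Pv|^{3/2}|Pv|^{-1/2}$, which is integrable on the sphere. The corresponding function $f$ is strictly convex along the line, unless $A|_V=0$ almost surely. A strictly convex function takes each value at most twice, so $m=2$. This proves the necessary part of Theorem~4.

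\subsection{Sufficient symmetries}

\head{Gaussian flow.} Suppose that the sites lie on an ellipsoid contained in a hyperplane. Then $k<d$, and the section of this ellipsoid by the hull of the sites is again an ellipsoid. Taking its center as the origin, we write it as $\{p\in V:\langle p,Sp\rangle=1\}$, with $S$ positive definite on $V$.

Draw independent standard Gaussian vectors $u_V\in V$ and $z\in V^\perp$, and a linear map $W:V\to V^\perp$ with independent standard normal entries. With $Z=WS^{1/2}P$ and a parameter $\kappa\in(0,1]$, set
\begin{equation}
u=u_V+\sqrt{1-\kappa^2}\,z,\qquad A=\kappa\,(Z-Z^T).
\label{eq:gauss}
\end{equation}
Since $Z^T$ vanishes on $V$, we have
\[
v(p_a)=u_V+\sqrt{1-\kappa^2}\,z+\kappa\,WS^{1/2}p_a .
\]
As $|S^{1/2}p_a|=1$, every site velocity is a standard Gaussian vector of $\R^d$, and \eqref{eq:sites} holds.

The support contains the translations along $V$ and the rotations in all planes spanned by a vector of $V$ and a vector of $V^\perp$. Commutators of these rotations give the rotations within $V$ and within $V^\perp$, and commutators with the translations give all translations. The law is complete, which ends the proof of Theorem~4.

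For $d=2$ and $\kappa=1$, Eq.~\eqref{eq:gauss} is the bisector flow of Ref.~\cite{GGM} with Gaussian speeds. For a bent triatomic molecule in three dimensions, one can use the circle through the three sites. The molecule then only ever rotates about axes parallel to its own plane, and successive tilts generate all orientations.

\head{Straight kernel.} Site velocities are standard Gaussian in the laboratory frame too, whatever the orientation of the molecule. Suppose that site $a$ of $i$ hits site $b$ of $j$ along the laboratory normal $\nu$. The arriving law of the velocity of $a$ and the departing law of the velocity of $b$ are then the same, namely the Gaussian law weighted by $\langle\nu,\cdot\rangle_+$. Condition \eqref{eq:balance} thus also holds for the following kernel: give site $b$ the laboratory velocity of site $a$, and draw the rest of the twist of $j$ from its Gaussian conditional law. This extends the straight event chain of Ref.~\cite{Bernard} to rotating rigid molecules.

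\section{Conclusion}

Whether an event chain can rotate a rigid particle without backtracking is decided by one quantity, the mean normal speed of the particle surface. Making it constant extends backtracking-free rotations from planar dimers to all smooth convex bodies with positive curvature, to spherocylinders, to convex polygons and to molecules whose sites lie on an ellipsoid in a hyperplane. For cubes, and for all other molecules with exposed sites, no single-particle scheme samples every orientation without backtracking. For those shapes, Theorem~1 still gives an exact scheme, with the least backtracking allowed by the chosen twist law.

Several questions remain open. We have not classified polyhedra other than the cube, nor hard molecules with deeply buried sites. The impossibility results do not cover twist laws that depend on the neighbors of the active particle, or flows that move several particles at once. Finally, we have not run simulations. The practical gain will depend on the cost of predicting collisions along screw motions, which for general shapes requires numerical root finding, as in event-driven molecular dynamics \cite{Donev}.

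\appendix

\section{Invariance and ergodicity}
\label{app:proof}

We prove the remaining claims of Theorem~1(ii). The proof applies to any kernel obeying \eqref{eq:balance}. Its first part adapts the standard representation of a billiard as a suspension flow \cite{CFS}.

\head{Invariance.} Take first $\lambda_r=0$, and let $\phi_t$ be the free flow \eqref{eq:flow}. Let $\mathsf F^\pm$ be the measures on arriving and departing states obtained by integrating \eqref{eq:flux} over regular contacts against $\d S/|\nabla\gamma|$, where $\d S$ is the area element of $\partial\Omega$. They are finite, because $|\nabla\gamma|\geq1$ and $\mu$ has a first moment.

For fixed $(i,\xi)$, the flow is smooth and preserves volume. The map that sends a regular contact and a time $t$ to the image of that contact under $\phi_t$ therefore has Jacobian $|\langle n,v(p)\rangle|/|\nabla\gamma|$. In particular, the orbits through grazing contacts fill a null set. So do the orbits through irregular contacts, which have zero area.

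Let $T(s)>0$ be the flight time from a departing state $s$. The map $(s,t)\mapsto\phi_t(s)$ is one-to-one on $\{0<t<T(s)\}$. It carries $\mathsf F^-\otimes\d t$ to a constant multiple of the restriction of $\hat\pi$ to the set $B$ of states with a collision in their past. Since $\hat\pi$ is finite, $T<\infty$ almost everywhere. The same argument applies in reversed time. Up to null sets, $B$ is thus also the set of states with a collision in their future, and the flight map $s\mapsto\phi_{T(s)}(s)$ carries $\mathsf F^-$ to $\mathsf F^+$.

By \eqref{eq:balance}, the successive departing states then form a Markov chain that preserves the finite measure $\mathsf F^-$. Under this measure, the flight times form a stationary sequence of positive numbers. By Poincar\'e recurrence their sum is almost surely infinite, so collisions do not accumulate. On $B$, the process is the suspension flow over this stationary chain with roof function $T$, and it preserves $\mathsf F^-\otimes\d t$. Outside $B$, it is the free flow, which preserves volume. The semigroup $P_t^0$ without refreshment is therefore well defined and leaves $\hat\pi$ invariant. Refreshments preserve $\hat\pi$ and occur at independent Poisson times, so the same holds for $\lambda_r>0$.

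\head{Ergodicity.} In $L^2(\hat\pi)$, the generator is $\mathcal A=\mathcal A_0+\lambda_r(\Pi-\mathrm{Id})$. Here $\mathcal A_0$ generates the contraction semigroup $P^0_t$, and $\Pi$ is the orthogonal projection on functions of the configuration. If $\mathcal Af=0$, then
\[
0=\langle f,\mathcal Af\rangle\leq-\lambda_r\|f-\Pi f\|^2 .
\]
So $f$ depends only on the configuration, and $P^0_tf=f$.

On a compact subset of $\Omega$, for given $\xi$ and small $t$, $P_t^0$ acts as the free flow. Hence, for each $i$ and $\mu$-almost every $\xi$, the derivative of $f$ along \eqref{eq:flow} vanishes in $\Omega$ in the sense of distributions. As in the Chow--Rashevskii theorem, the twists with this property form a linear space closed under commutators. This space contains the support of $\mu$. If $\mu$ is complete, all first derivatives of $f$ vanish, and $f$ is constant on each connected component of $\Omega$.

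The process only touches $\partial\Omega$ at regular contacts, so it never leaves its component. By Birkhoff's theorem, from almost every initial state, the time average of a bounded observable converges almost surely to its average under $\pi$ conditioned on that component.

\head{Role of the refreshment.} Ref.~\cite{GGM} suggests, on numerical grounds and at high density, that rotational flows may be ergodic without refreshment. This can only be true if no particle has room for a full turn. In the plane, a twist with $A\neq0$ generates a closed orbit. Suppose that, for some configuration and some such twist in the support of $\mu$, this orbit lies in $\Omega$. The same then holds for nearby configurations and twists. For $\lambda_r=0$, these orbits form an invariant set of positive measure on which all other particles are frozen. The assumption $\lambda_r>0$ therefore cannot be dropped from Theorem~1, even for the bisector flow of dimers.

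\end{document}
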